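# Extended representation spaces of cocompact planar groups: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann proved that the spaces of representations, and of projective representations, of a cocompact planar discrete group in a Lie group with a biinvariant metric are symplectic quotients of a finite dimensional manifold. We give a short proof. The symplectic structure is written down as a bilinear form, without antisymmetrization. One telescoping sum shows that it is alternating, is closed, and has the required momentum mapping. It is nondegenerate because it is triangular with respect to the order of the generators in the relator. No Poincaré duality, equivariant cohomology or quasi-hamiltonian geometry is needed.

## Introduction

Let $G$ be a Lie group whose Lie algebra $\mathfrak g$ carries a nondegenerate $\mathrm{Ad}$-invariant symmetric bilinear form $\cdot$ of any signature. We assume neither compactness nor connectedness. Let $\pi$ be an infinite discrete group of orientation preserving isometries of the euclidean or hyperbolic plane, with compact quotient. Huebschmann [6] obtained $\mathrm{Rep}(\pi,G)=\mathrm{Hom}(\pi,G)/G$ and its projective variants by symplectic reduction from a finite dimensional manifold, called an *extended representation space*. We prove this result by a direct computation; the precise statements are (2.7), (3.1) and (4.1) below.

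**Theorem.** *There is a smooth symplectic manifold $\mathcal M$ with a hamiltonian $G$-action and an equivariant momentum mapping $\mu\colon\mathcal M\to\mathfrak g\cong\mathfrak g^*$ whose zero level is the $G$-space $\mathrm{Hom}(\pi,G)$. The reduced space at zero is $\mathrm{Rep}(\pi,G)$, and the reduced spaces at the other central values are the spaces of projective representations of $\pi$. Each of these levels is a deformation retract of an open subset of $\mathcal M$, which may be taken $G$-invariant when $G$ is compact.*

The first two sentences are the result established in (2.9) and Section 3 of [6]. The introduction of [6] adds, in parentheses and without subsequent proof, that $\mathrm{Hom}(\pi,G)$ is a deformation retract of $\mathcal M$ itself. Taken literally this is false, and for noncompact $G$ it cannot in general be repaired by shrinking $\mathcal M$; see (4.2) and (4.3). The last sentence of the Theorem takes its place.

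The main work in the known proofs is nondegeneracy. In [6], as in [4], [5] and [9], a closed 2-form is produced from the equivariant bar de Rham complex and a homotopy operator. It is then compared with a cup product, and Poincaré duality is invoked. The later approach of Alekseev, Malkin and Meinrenken [1] verifies the quasi-hamiltonian axioms for conjugacy classes and for the double, shows that fusion preserves them, and returns to ordinary momentum mappings by a logarithm; see [7] for general $G$. Ševera's formula [14] shortens the construction of the form. In Meinrenken's recent account [13], which uses it, the remaining axiom of minimal degeneracy is proved by a cross-section theorem for Dirac structures.

All these treatments antisymmetrize the basic expression $f^{-1}df\cdot dg\,g^{-1}$. The key observation here is that it is better not to. The total form turns out to be alternating anyway, for the same reason that it is closed. Meanwhile each summand attached to a generator involves, in its second argument, only that generator. The equation $\omega(u,-)=0$ can therefore be solved by reading the relator from left to right. This gives nondegeneracy at every point, so the passage to an open subset in [6] is unnecessary. For compact $G$ that fact can also be read off from [1].

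The ingredients are not new. The manifold $\mathcal M$, and the correction of the form along the exponential mapping, are due to Huebschmann [5], [6] and Jeffrey [8], [9]. The commutator terms in (2.2) are those of Goldman's Fox calculus chain [3]. Parts (b) and (c) of Lemma 2.4 are, after antisymmetrization, identities used by Weinstein [16] in his version of Karshon's argument [10]. The cup product without antisymmetrization occurs in [5, Section 4], where it serves to identify the reduced form. The triangularity is analogous to that of the Papakyriakopoulos–Turaev intersection form of a bordered surface, cf. [12]. Our contribution is the pair of arguments (2.5) and (2.6).

Sections 1–3 use only the implicit function theorem and the Maurer–Cartan equations. Section 4 concerns the retraction and is not needed for the rest.

## 1. The extended representation space

The group $\pi$ has the classical presentation
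$$
\langle x_1,y_1,\dots,x_\ell,y_\ell,z_1,\dots,z_n;\ r,\ z_1^{m_1},\dots,z_n^{m_n}\rangle,
\qquad r=[x_1,y_1]\cdots[x_\ell,y_\ell]\,z_1\cdots z_n,
$$
where $[x,y]=xyx^{-1}y^{-1}$. Nothing else about $\pi$ will be used. Let $F^\natural$ be the group obtained by omitting the relator $r$, and put $C_m=\{z\in G: z^m=e\}$. Then
$$
\mathrm{Hom}(F^\natural,G)=G^{2\ell}\times C_{m_1}\times\dots\times C_{m_n}.
$$
We write $g\xi$ for $\mathrm{Ad}(g)\xi$. As in [6], the components of a manifold may have different dimensions. The following fact is well known, cf. [15].

**Lemma 1.1.** *The set $C_m$ is a submanifold of $G$. Its tangent space at $z$ is that of the conjugacy class of $z$, which right translation identifies with $(1-z)\mathfrak g$.*

*Proof.* After right translation, the derivative of $g\mapsto gzg^{-1}$ at $e$ is $1-z$, and that of $g\mapsto g^m$ at $z$ is $mP$. Here $P=\frac1m\sum_{k=0}^{m-1}z^k$ is the projection onto the $z$-fixed vectors along $(1-z)\mathfrak g$. Thus, near $z$, the equation $P\log(g^m)=0$ defines a submanifold $S\supseteq C_m$ with tangent space $(1-z)\mathfrak g$ at $z$. Near $e$, the map $g\mapsto gzg^{-1}$ is a submersion into $S$ with values in $C_m$. Hence $C_m=S$ near $z$. $\square$

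Let $O\subseteq\mathfrak g$ be the open invariant set on which $\exp$ is a local diffeomorphism. It contains the centre of $\mathfrak g$. Define
$$
\mathcal M=\{(\phi,X)\in\mathrm{Hom}(F^\natural,G)\times O:\ \phi(r)=\exp X\},\qquad \mu(\phi,X)=X. \tag{1.2}
$$
The group $G$ acts on $\mathcal M$ by conjugation, and $\mu$ is equivariant. Since $\exp|_O$ is a local diffeomorphism, $\mathcal M$ is a manifold and *its projection to $\mathrm{Hom}(F^\natural,G)$ is a local diffeomorphism*.

Each $w\in F^\natural$ gives an equivariant map $\mathcal M\to G$, $(\phi,X)\mapsto\phi(w)$, which we denote again by $w$. We also have the equivariant maps $E_t=\exp(t\mu)$ for $t\in\mathbf R$. They satisfy $E_tE_s=E_{t+s}$ and $E_1=r$.

## 2. The symplectic structure

In this section $f$ and $g$ are smooth equivariant maps $\mathcal M\to G$, multiplied pointwise. Write $L_f=f^{-1}df$ and $R_f=df\,f^{-1}=fL_f$ for the pull-backs of the two Maurer–Cartan forms. Write $\xi_{\mathcal M}$ for the vector field whose flow is the action of $\exp(t\xi)$. The product rule and equivariance give
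$$
R_{fg}=R_f+fR_g=f(L_f+R_g),\qquad L_{fg^{-1}}=g(L_f-L_g),\qquad L_f(\xi_{\mathcal M})=f^{-1}\xi-\xi. \tag{2.1}
$$
Define a $G$-invariant bilinear form on the tangent bundle of $\mathcal M$ by
$$
(f\,|\,g)(u,v)=L_f(u)\cdot R_g(v).
$$

Let $p_i$ and $q_j$ be the initial segments of the word $r$ that precede $[x_i,y_i]$ and $z_j$ respectively. Dropping the subscripts on the right-hand sides, put
$$
\begin{aligned}
\alpha_i&=(p\,|\,x)+(px\,|\,y)-(pxyx^{-1}\,|\,x)-(p[x,y]\,|\,y),\\
\gamma_j&=(q\,|\,z)-\frac1m\sum_{k=0}^{m-1}(z^k\,|\,z),\\
\varepsilon&=\int_0^1\frac{\partial}{\partial s}\Big|_{s=0}(E_t\,|\,E_s)\,dt .
\end{aligned}
$$
The symplectic structure will be the $G$-invariant bilinear form
$$
\omega=\sum_{i=1}^{\ell}\alpha_i+\sum_{j=1}^n\gamma_j-\varepsilon. \tag{2.2}
$$
Since the derivative of $\exp$ at $0$ is the identity, we have
$$
R_{E_s}=s\,d\mu+O(s^2),\qquad\text{whence}\qquad \varepsilon(u,v)=\int_0^1L_{E_t}(u)\cdot d\mu(v)\,dt. \tag{2.3}
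$$

For a bilinear form $B$, let $B^{\top}(u,v)=B(v,u)$.

**Lemma 2.4.** *The identity*
$$
D(f\,|\,g)=\lambda_{fg}-\lambda_f-\lambda_g
$$
*holds for each of the following choices of a linear operator $D$ and of tensors $\lambda_f$:*

(a) $DB=B+B^{\top}$ *and* $\lambda_f(u,v)=R_f(u)\cdot R_f(v)$;

(b) $DB=d(B-B^{\top})$ *and* $\lambda_f(u,v,w)=-R_f(u)\cdot[R_f(v),R_f(w)]$;

(c) $DB=B(\xi_{\mathcal M},-)$ *and* $\lambda_f=\xi\cdot R_f$, *for a fixed* $\xi\in\mathfrak g$.

*Proof.* Put $a=L_f$ and $b=R_g$. In (a) and (b), invariance of the form $\cdot$ and (2.1) allow us to compute $\lambda_f$, $\lambda_g$, $\lambda_{fg}$ from $a$, $b$, $a+b$ in place of $R_f$, $R_g$, $R_{fg}$. Thus $\lambda_{fg}-\lambda_f-\lambda_g$ is the sum of the mixed terms. In (a) this sum is $a(u)\cdot b(v)+a(v)\cdot b(u)$, as required. In (b) it is
$$
-\sum_{\text{cyclic in }u,v,w}\Big([a(u),a(v)]\cdot b(w)+a(u)\cdot[b(v),b(w)]\Big).
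$$
The Maurer–Cartan equations read $da(u,v)=-[a(u),a(v)]$ and $db(u,v)=[b(u),b(v)]$. So the sum is $da\wedge b-a\wedge db=d(a\wedge b)$, where $a\wedge b=(f\,|\,g)-(f\,|\,g)^{\top}$. Finally, (c) is the identity
$$
(f^{-1}\xi-\xi)\cdot R_g=\xi\cdot(fR_g-R_g)=\xi\cdot(R_{fg}-R_f-R_g).\qquad\square
$$

**Proposition 2.5.** *The form $\omega$ is alternating and closed, and $\omega(\xi_{\mathcal M},-)=\xi\cdot d\mu$ for every $\xi\in\mathfrak g$.*

*Proof.* Let $(D,\lambda)$ be any of the three pairs, and put $h(t)=\lambda_{E_t}$. Then $h(0)=\lambda_e=0$ and $h(1)=\lambda_r$. The operator $D$ commutes with differentiation and integration in the parameters $s$ and $t$. Lemma 2.4 gives, after cancellation,
$$
\begin{aligned}
D\alpha_i&=\lambda_{p[x,y]}-\lambda_p,\\
D\gamma_j&=\lambda_{qz}-\lambda_q-\lambda_z-\tfrac1m(\lambda_{z^m}-\lambda_e-m\lambda_z)=\lambda_{qz}-\lambda_q,\\
D\varepsilon&=\int_0^1\big(h'(t)-h'(0)\big)\,dt=\lambda_r-h'(0).
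\end{aligned}
$$
Summed over $i$ and $j$, the first two lines telescope to $\lambda_r$. Hence
$$
D\omega=h'(0).
$$
Now apply (2.3). In case (a), $h(t)=O(t^2)$, so $\omega$ is alternating. In case (b), $h(t)=O(t^3)$, so $2\,d\omega=0$. In case (c), $h'(0)=\xi\cdot d\mu$. $\square$

**Proposition 2.6.** *The form $\omega$ is nondegenerate at every point of $\mathcal M$.*

*Proof.* Let $u$ be a tangent vector with $\omega(u,-)=0$. By (2.5), $\xi\cdot d\mu(u)=-\omega(u,\xi_{\mathcal M})=0$ for all $\xi$, so $d\mu(u)=0$. Each $E_t$ factors through $\mu$, so $\varepsilon(u,-)=0$ by (2.3).

The number $\alpha_i(u,v)$ depends on $v$ only through $R_{x_i}(v),R_{y_i}(v)\in\mathfrak g$. Likewise $\gamma_j(u,v)$ depends on $v$ only through $R_{z_j}(v)\in(1-z_j)\mathfrak g$. By Section 1, these vectors can be prescribed independently. Hence every $\alpha_i(u,-)$ and every $\gamma_j(u,-)$ vanishes.

Call a map $f$ *stationary* if $L_f(u)=0$. By (2.1), the stationary maps form a group, and $L_f(u)=L_g(u)$ exactly when $fg^{-1}$ is stationary. We show by induction along the word $r$ that all the generators are stationary.

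Suppose that $p=p_i$ is stationary, and put $w=xyx^{-1}$. The coefficients of $R_x(v)$ and $R_y(v)$ in $\alpha_i(u,v)$ vanish, that is,
$$
L_{pw}(u)=L_p(u),\qquad L_{px}(u)=L_{p[x,y]}(u).
$$
Thus $pwp^{-1}$ and $p\,x[x,y]^{-1}p^{-1}$ are stationary. Hence so are $w$ and $x[x,y]^{-1}=wxw^{-1}$, and therefore so are $x$ and $y=x^{-1}wx$.

Suppose that $q=q_j$ is stationary. By (1.1) there is $\xi\in\mathfrak g$ with $dz(u)=dz(\xi_{\mathcal M})$. Then $L_{z^k}(u)=z^{-k}\xi-\xi$ for all $k$, so $\gamma_j(u,v)=(\xi-P\xi)\cdot R_z(v)$, where the average $P\xi$ is fixed by $z$. Taking $R_z(v)=\eta-z\eta$ with $\eta\in\mathfrak g$ arbitrary, we obtain
$$
0=(\xi-P\xi)\cdot(\eta-z\eta)=(\xi-z^{-1}\xi)\cdot\eta=-L_z(u)\cdot\eta .
$$
Thus $z$ is stationary.

Consequently $u$ projects to zero in $\mathrm{Hom}(F^\natural,G)$, and so $u=0$. $\square$

Identifying $\mathfrak g$ with $\mathfrak g^*$ by means of the given form, we have proved the following.

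**Theorem 2.7.** *The form (2.2) is a $G$-invariant symplectic structure on the manifold (1.2), and $\mu$ is an equivariant momentum mapping for it. The zero level is $\{\phi:\phi(r)=e\}=\mathrm{Hom}(\pi,G)$, and the reduced space $\mu^{-1}(0)/G$ is $\mathrm{Rep}(\pi,G)$.*

## 3. Projective representations

Let $\Gamma$ be a central extension of $\pi$ by $\mathbf R$ or by $\mathbf Z$, and write the elements of the kernel as powers $\zeta^t$. Lifting the generators of $\pi$ presents $\Gamma$ as the group generated by these lifts and the central kernel, subject to relations
$$
r=\zeta^{b},\qquad z_j^{m_j}=\zeta^{\beta_j}\quad(1\le j\le n).
$$
The extension $\Gamma_{\mathbf R}$ of [6, (3.1)] has kernel $\mathbf R$, with $b=1$ and all $\beta_j=0$. The Seifert groups considered there have kernel $\mathbf Z$.

Let $\mathfrak z\subseteq O$ be the Lie algebra of the centre of $G$. For $X\in\mathfrak z$, let $\mathrm{Hom}_X(\Gamma,G)$ be the space of homomorphisms $\phi$ with $\phi(\zeta^t)=\exp(tX)$. The spaces of projective representations in the Theorem are the quotients $\mathrm{Rep}_X(\Gamma,G)=\mathrm{Hom}_X(\Gamma,G)/G$.

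Given $\phi\in\mathrm{Hom}_X(\Gamma,G)$, multiply each $\phi(z_j)$ by the central element $\exp(-\beta_jX/m_j)$. The result is a homomorphism $F^\natural\to G$ sending $r$ to $\exp(\nu X)$, where $\nu=b-\sum\beta_j/m_j$. This operation is equivariant and reversible, so it identifies $\mathrm{Hom}_X(\Gamma,G)$ with $\mu^{-1}(\nu X)$. The point $\nu X$ is fixed by $G$, and we arrive at the following.

**Theorem 3.1.** *For every $X\in\mathfrak z$, the space $\mathrm{Rep}_X(\Gamma,G)$ is the reduced space of $\mathcal M$ at $\nu X$. In particular, $\mathrm{Hom}_X(\Gamma_{\mathbf R},G)=\mu^{-1}(X)$ and $\mathrm{Rep}_X(\Gamma_{\mathbf R},G)=\mu^{-1}(X)/G$.*

**Remark 3.2.** The reduced structure is the usual one. At a point $(\phi,X)$ with $X\in\mathfrak z$, assign to a tangent vector $u$ the cocycle $w\mapsto R_w(u)$. This identifies $\ker d\mu$ with $Z^1(\pi,\mathfrak g_\phi)$. On this subspace $\varepsilon$ vanishes, and
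$$
(f\,|\,g)(u,v)=R_f(u)\cdot fR_g(v)=(u\cup v)[f|g].
$$
So $\omega(u,v)$ is the value of $u\cup v$ on the bar chain obtained from $\sum\alpha_i+\sum\gamma_j$ by writing $[f|g]$ for $(f\,|\,g)$. By the cancellation in (2.5), the boundary of this chain over the free group is $-[r]+\sum[z_j^{m_j}]/m_j$. It therefore represents $-\kappa$, where $\kappa\in H_2(\pi,\mathbf R)$ is the fundamental class chosen in [6]. Up to this choice of orientation, $\omega$ induces the cup product pairing [6, (2.1)] on $H^1(\pi,\mathfrak g_\phi)$.

## 4. Deformation retractions

We use Łojasiewicz's inequality [2, Section 6]: *if $f$ is real analytic near $p$ and $f(p)=0$, then there are $C>0$ and $0<\theta<1$ such that $|\mathrm{grad}\,f|\ge C|f|^\theta$ near $p$.* Its application to momentum mappings is due to Duistermaat; see [11].

**Proposition 4.1.** *Let $X\in\mathfrak z$, and let $K$ be a compact subgroup of $G$. Then $\mu^{-1}(X)$ is an equivariant strong deformation retract of a $K$-invariant open subset $U$ of $\mathcal M$. In particular, for compact $G$ there is a hamiltonian $G$-manifold which deformation retracts onto its zero level $\mathrm{Hom}(\pi,G)$.*

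*Proof.* By construction, $\mathcal M$ and $\mu$ are real analytic. Choose a $K$-invariant euclidean norm on $\mathfrak g$ and a $K$-invariant Riemannian metric on $\mathcal M$. Put $f=|\mu-X|^2$ and consider the flow of $-\mathrm{grad}\,f$, which is $K$-equivariant and fixes $\mu^{-1}(X)$. Near a point $p\in\mu^{-1}(X)$, a nonconstant trajectory satisfies
$$
-\frac{d}{dt}f^{1-\theta}=(1-\theta)f^{-\theta}|\mathrm{grad}\,f|^2\ge C(1-\theta)|\mathrm{grad}\,f| .
$$
As long as it stays near $p$, its length is therefore at most a constant times the initial value of $f^{1-\theta}$. So a trajectory starting sufficiently close to $p$ remains forever in a prescribed small compact neighbourhood of $p$, and it converges. The limit is a critical point of $f$, hence a zero by the inequality.

Let $U$ be the set of all points whose trajectories converge to a point of $\mu^{-1}(X)$. By what was just shown, and by continuity of the flow at finite times, $U$ is open and the flow extends continuously to $U\times[0,\infty]$. This is the required deformation. $\square$

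Two examples, both with $\pi=\mathbf Z^2$, show that one has to treat the levels separately, and that $G$-invariance of $U$ cannot be required in general.

**Example 4.2.** Let $G=\mathrm U(1)$. Then $\mathcal M$, which here coincides with the manifold of [6], is a disjoint union of tori, one for each $X\in\ker(\exp)$. It does not deformation retract onto the single torus $\mathrm{Hom}(\pi,G)$.

No other hamiltonian $G$-manifold having these tori as levels can do so either. It would be connected, with nontrivial action. Its fixed point set would then have codimension at least two, and hence a connected dense complement. The zero level $\mathrm{Hom}(\pi,G)$ consists of fixed points, so the momentum mapping could not take values of both signs.

**Example 4.3.** Let $V=\mathbf R^4$ and $c=e_1\wedge e_2$. Let $N=V\times(\Lambda^2V/\mathbf Zc)$, with product
$$
(a,s)(b,t)=(a+b,\ s+t+\tfrac12\,a\wedge b).
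$$
The additive group $\Delta$ of rational $2\times2$ matrices $S$, with the discrete topology, acts on $V=\mathbf R^2\oplus\mathbf R^2$ by $(a',a'')\mapsto(a'+Sa'',a'')$. It fixes $c$ and so acts on $N$. Put $H=N\rtimes\Delta$ and $G=H\ltimes\mathfrak h^*$. The pairing of $\mathfrak h$ with $\mathfrak h^*$ is a nondegenerate invariant form on $\mathfrak g$. Since $\mathfrak g$ is nilpotent, $O=\mathfrak g$.

Write a pair $(a,b)\in V^2$ as a $4\times2$ matrix with upper block $A$ and lower block $A'$. The map
$$
\iota\colon V^2\to\mathcal M,\qquad \iota(A,A')=\big((a,0),\,(b,0),\ a\wedge b-c\big),
$$
is $\Delta$-equivariant, and it sends the circle $\mathrm{SO}(2)\times\{0\}$ into $\mathrm{Hom}(\pi,G)$. The circle is not contractible there. Indeed, projection to $V^2$ maps the component containing it into $\{a\wedge b\in\mathbf Zc\}$, hence by connectedness into $\{a\wedge b=c\}=\mathrm{SL}(2,\mathbf R)\times\{0\}$.

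Now let $U\subseteq\mathcal M$ be any $G$-invariant open set containing $\mathrm{Hom}(\pi,G)$. For some $\delta>0$, the set $\iota^{-1}(U)$ contains $\mathrm{SO}(2)\times\{tI:0\le t\le\delta\}$. The set of all $A$ with $\iota(A,\delta I)\in U$ is open, nonempty, and invariant under the dense group of translations $A\mapsto A+\delta S$. It is therefore the whole space of $2\times2$ matrices, and so the circle is contractible in $U$. Thus $\mathrm{Hom}(\pi,G)$ is not a retract of any $G$-invariant open subset of $\mathcal M$, and in particular not of the manifold of [6].

We make no claim, for noncompact $G$, about retractions of hamiltonian manifolds unrelated to $\mathcal M$ that realize only a single level.

## References

1. A. Alekseev, A. Malkin and E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. **48** (1998), 445–495.
2. E. Bierstone and P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS **67** (1988), 5–42.
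3. W. M. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. **54** (1984), 200–225.
4. K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. **89** (1997), 377–412.
5. J. Huebschmann, *Symplectic and Poisson structures of certain moduli spaces. I*, Duke Math. J. **80** (1995), 737–756; hep-th/9312112.
6. J. Huebschmann, *Symplectic and Poisson structures of certain moduli spaces. II. Projective representations of cocompact planar discrete groups*, Duke Math. J. **80** (1995), 757–770. Citations refer to the version dg-ga/9412003.
7. J. Huebschmann, *Quasi Poisson structures, weakly quasi Hamiltonian structures, and Poisson geometry of various moduli spaces*, arXiv:2207.06002.
8. L. C. Jeffrey, *Extended moduli spaces of flat connections on Riemann surfaces*, Math. Ann. **298** (1994), 667–692.
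9. L. C. Jeffrey, *Symplectic forms on moduli spaces of flat connections on 2-manifolds*, alg-geom/9404013.
10. Y. Karshon, *An algebraic proof for the symplectic structure of moduli space*, Proc. Amer. Math. Soc. **116** (1992), 591–605.
11. E. Lerman, *Gradient flow of the norm squared of a moment map*, Enseign. Math. **51** (2005), 117–127.
12. G. Massuyeau and V. Turaev, *Fox pairings and generalized Dehn twists*, Ann. Inst. Fourier **63** (2013), 2403–2456.
13. E. Meinrenken, *Introduction to moduli spaces and Dirac geometry*, arXiv:2506.04150.
14. P. Ševera, *Moduli spaces of flat connections and Morita equivalence of quantum tori*, arXiv:1106.1366.
15. A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. **80** (1964), 149–157.
16. A. Weinstein, *The symplectic structure on moduli space*, in: The Floer Memorial Volume, Progr. Math. **133**, Birkhäuser, 1995, 627–635.
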